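\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hypS}{Hypothesis S}
\numberwithin{equation}{section}

\newcommand{\z}{\zeta}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[$a$-Points on the critical line]{A short proof of Lester's theorems on $a$-points of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11M06, 11M26, 60F05.}

\begin{abstract}
Lester proved that for $a\neq0$ no more than half of the nontrivial solutions of $\z(s)=a$ have real part $1/2$, and that the proportion is zero under a spacing hypothesis on the zeros of $\z(s)$. Both facts come from limit theorems for $\log|\z(\frac12+it)|$ at shifted Gram points. We derive these theorems from one crude bound for a mollified second moment and the inequalities of Poisson and Harnack. No zero density estimate, explicit formula, or exponential sum over Gram points is needed. Selberg's central limit theorem is not assumed; the argument proves it as well.
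\end{abstract}

\maketitle

\section{Introduction}

Fix a complex number $a\ne0$ and write $s=\sigma+it$. A root $\rho_a=\beta_a+i\g_a$ of $\z(s)=a$ is called an $a$-point, and it is nontrivial if $\beta_a>0$. Counted with multiplicity, the number $N_a(T)$ of nontrivial $a$-points with $1<\g_a\le T$ satisfies
\begin{equation}\label{count}
N_a(T)\sim\frac{T}{2\pi}\log T .
\end{equation}
Levinson \cite{Lev}, in whose paper \eqref{count} can be found, showed that almost all of these points are arbitrarily close to the line $\sigma=1/2$. Selberg \cite{Se92} conjectured that only finitely many are exactly on it. Lester \cite{Les} proved that the proportion on the line is at most $1/2$, and that it is $0$ if the ordinates of the zeros of $\z(s)$ obey a spacing hypothesis.

Lester's main step is a discrete form of Selberg's central limit theorem, which he obtains by Selberg's original method \cite{Se46}. His proof uses the zero density theorem near the critical line, the formulas of Selberg and Tsang \cite{Ts} for $\log|\z|$ in terms of an abscissa that depends on the nearby zeros, an inequality of Hough \cite{Hou}, and van der Corput's estimate applied to sums over Gram points. We are not aware of another proof of these results. For the continuous central limit theorem there is a simpler proof, due to Radziwi\l\l{} and Soundararajan \cite{RS}. They leave the critical line by means of the Hadamard product, construct a mollifier $M$ in two pieces, and use an asymptotic formula for the twisted second moment to show that $\z M$ is usually close to $1$.

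Here we prove Lester's theorems with less than either argument requires. From \cite{RS} we take the idea of comparing $\z$ with $1/M$, where $M$ imitates the exponential of a short sum over primes. However, we do not show that $\z M$ is close to $1$. We only bound its mean square by a power of $\log\log T$, and for this a mollifier in one piece and the mean value theorem for Dirichlet polynomials are enough. The same calculation bounds the maximum of $|\z|$ over a disc whose radius is about one Gram interval, and this gives the unconditional theorem. The lower bounds then follow from the upper bound. Since $\log|\z M|$ is subharmonic, its negative part is on average no larger than its positive part, up to constants. Harnack's inequality carries this information to the Gram points that are not close to a zero. In particular, no Dirichlet polynomial is ever averaged over Gram points.

The separate devices have a history. Truncated exponentials of prime sums appear in \cite{Rad}, \cite{RS} and \cite{HRS}. The use of subharmonicity in Section \ref{sec mean} is a form of Littlewood's lemma for a mollified zeta-function, familiar from zero density theory \cite[Chapter IX]{Ti}. Hagen and Heap \cite{HH} have recently used second moments for upper bounds, and subharmonicity to return to the critical line, in their work on large deviations in Selberg's theorem. Goulden \cite{Gou} applies the Poisson inequality to $(s-1)\z(s)/s$ in order to bound local maxima of $|\z|$ in a problem about Gram's law. The reduction to shifted Gram points and the idea of Lemma \ref{spacing} are Lester's; we include proofs of both.

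\section{Main Results}

Let $\theta(t)=\arg\Gamma(\frac14+\frac{it}2)-\frac t2\log\pi$, so that $Z(t)=e^{i\theta(t)}\z(\frac12+it)$ is real. Stirling's formula gives
\begin{equation}\label{theta}
\theta'(t)=\tfrac12\log\frac t{2\pi}+O(1/t)\qquad(t\ge1).
\end{equation}
Fix a real number $\phi$. The \emph{shifted Gram points} are the solutions $g$ of $\theta(g)\equiv-\phi\pmod\pi$. For large $j$ we write $g_j$ for the one with $\theta(g_j)=\pi j-\phi$. The letters $\g,\g'$ denote ordinates of nontrivial zeros of $\z(s)$, and ``$g\neq\g$'' means that $g$ is not such an ordinate. We put $\log0=-\infty$ and
\[
\Psi=\tfrac12\log\log T .
\]
Lester's spacing condition, a consequence of Montgomery's pair correlation conjecture, concerns the quantity
\[
D_n(\e;T)=\#\Big\{T<\g,\g'\le2T:\ \Big|\frac{(\g-\g')\log T}{2\pi}-n\Big|<\e\Big\}.
\]

\begin{hypS}
For each integer $n\ge1$,
\[
\lim_{\e\to0^+}\limsup_{T\to\infty}\frac{D_n(\e;T)}{T\log T}=0 .
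\]
\end{hypS}

The next four statements are the results of \cite{Les}, with the same numbering. The only change is that the condition $g\ne\g$, imposed there in both theorems, may be dropped.

\begin{thm}\label{upper}
Let $\alpha$ be a fixed real number. As $T\to\infty$,
\[
\frac{2\pi}{T\log T}\,\#\Big\{T<g\le2T:\ \frac{\log|\z(\frac12+ig)|}{\sqrt\Psi}\ge\alpha\Big\}
\le\frac1{\sqrt{2\pi}}\int_\alpha^\infty e^{-x^2/2}\,dx+o(1).
\]
\end{thm}

\begin{thm}\label{clt}
Suppose that Hypothesis S holds, and fix $\alpha<\beta$. As $T\to\infty$,
\[
\frac{2\pi}{T\log T}\,\#\Big\{T<g\le2T,\ g\ne\g:\ \alpha\le\frac{\log|\z(\frac12+ig)|}{\sqrt\Psi}\le\beta\Big\}
\to\frac1{\sqrt{2\pi}}\int_\alpha^\beta e^{-x^2/2}\,dx .
\]
The same is true without the condition $g\ne\g$.
\end{thm}

\begin{cor}\label{half}
If $a\ne0$, the number of $a$-points with $\beta_a=1/2$ and $0<\g_a\le T$ is at most $(\frac12+o(1))N_a(T)$.
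\end{cor}

\begin{cor}\label{zero}
If $a\neq0$ and Hypothesis S holds, this number is $o(N_a(T))$.
\end{cor}

\begin{proof}[Proof of Corollaries \ref{half} and \ref{zero}]
Take $\phi=\arg a$, and suppose that $\z(\frac12+it)=a$ with $t$ large. Then $e^{i\theta(t)}a$ is real, so $t$ is a shifted Gram point. The $a$-point is simple, because the reality of $Z'/Z$ gives $\Re\frac{\z'}{\z}(\frac12+it)=-\theta'(t)\ne0$.

Fix $\e>0$. For large $T$ we have $|\log|a||\le\e\sqrt\Psi$. Apply Theorem \ref{upper} with $\alpha=-\e$, or Theorem \ref{clt} with $[\alpha,\beta]=[-\e,\e]$. We find that, for large $T$, at most $c\frac T{2\pi}\log T$ of the $a$-points have $\beta_a=1/2$ and $T<\g_a\le2T$. Here $c=\frac12+\e$ in general, and $c=\e$ under Hypothesis S. Adding these bounds for $T/2,T/4,\dots$ gives $c\frac T{2\pi}\log T+O_{a,\e}(1)$ for the range $0<\g_a\le T$. Now use \eqref{count} and let $\e\to0$.
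\end{proof}

\section{Preliminary Lemmas}

From now on $T$ is large, and $\E$ and $\Prob$ denote mean value and probability for $t$ uniformly distributed in $[T,2T]$. A function of $t$ is \emph{asymptotically normal} if its distribution tends to the standard Gaussian as $T\to\infty$. This property is unaffected by adding a function that tends to $0$ in probability.

We use the functional equation, Stirling's formula, Mertens' estimates, the method of moments, and the following three classical facts.

\smallskip
\noindent\emph{The mean value theorem} \cite[Theorem 9.1]{IK}. For any complex numbers $a_n$,
\begin{equation}\label{mvt}
\E\,\Big|\sum_{n\le T}a_nn^{-it}\Big|^2\ll\sum_{n\le T}|a_n|^2 .
\end{equation}

\noindent\emph{The Poisson inequality.} If $f$ is holomorphic and $f(s)/s$ is bounded for $\sigma\ge1/2$, then for real $\tau$
\begin{equation}\label{poisson}
\log|f(2+i\tau)|\le\int_{-\infty}^\infty\log|f(\tfrac12+it)|\,Q(t-\tau)\,dt,\qquad Q(x)=\frac{3/2}{\pi(x^2+9/4)} .
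\end{equation}
(Apply the usual inequality for bounded functions \cite[Chapter II, \S4]{Ga} to $f(s)/s$, and note that $\log|s|$ is the Poisson integral of its boundary values.)

\smallskip
\noindent\emph{Harnack's inequality.} The value of a nonnegative harmonic function at the center of a disc is at most $3$ times its value at any point of the concentric disc of half the radius.

\smallskip
Our parameters are
\[
L=\log T,\qquad h=\frac{2\pi}L,\qquad X=T^{1/\Psi^3},\qquad K=\lfloor\Psi^2\rfloor,
\]
and we define
\[
P(s)=\sum_{p\le X}p^{-s},\qquad M(s)=\sum_{k=0}^K\frac{(-P(s))^k}{k!}=\sum_{\Omega(d)\le K}b_d\,d^{-s}.
\]
Here $b_d$ is multiplicative, and for $j\geq1$ we have $b_{p^j}=(-1)^j/j!$ if $p\le X$ and $b_{p^j}=0$ if $p>X$. As usual, $\Omega$ and $\omega$ count prime factors with and without multiplicity. Thus $M$ has coefficients of size at most $1$ and length at most $X^K\le T^{1/\Psi}$. By Mertens' theorem,
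\begin{equation}\label{mertens}
\sum_{p\le X}\frac1p\sim2\Psi,\qquad\sum_{X<p\le T}\frac1p=3\log\Psi+O(1).
\end{equation}

The first lemma is a standard calculation; compare \cite[Propositions 2 and 3]{RS}.

\begin{lem}\label{normal}
The function $-\Psi^{-1/2}\log|M(\frac12+it)|$ is asymptotically normal.
\end{lem}

\begin{proof}
We evaluate $P$ and $M$ at $\frac12+it$. By \eqref{mvt} we have $\E|P|^2\ll\Psi$, so $|P|\le\Psi$ with probability $1-o(1)$. In that event
\[
|e^PM-1|\le e^{\Psi}\sum_{k>K}\frac{\Psi^k}{k!}\le2^{-K}e^{3\Psi}=o(1),
\]
and hence $-\log|M|=\Re P+o(1)$. It therefore suffices to treat $\Psi^{-1/2}\Re P$.

Fix $k$. Then $(\Re P)^k$ is a combination of terms $(m/n)^{it}$ with $m,n\le X^k$, whose coefficients are positive and have sum at most $X^k$. If $m\neq n$ then $\E(m/n)^{it}\ll X^k/T$, so these terms contribute $O(X^{2k}/T)=o(1)$ to the mean. By unique factorization, the terms with $m=n$ add up to the $k$th moment of $Y=\sum_{p\le X}p^{-1/2}\cos\vartheta_p$, where the $\vartheta_p$ are independent and uniform on $[0,2\pi]$. By \eqref{mertens}, the moment generating function of $\Psi^{-1/2}Y$ satisfies
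\[
\prod_{p\le X}\Big(1+\frac{x^2}{4p\Psi}+O\Big(\frac1{p^2\Psi^2}\Big)\Big)\to e^{x^2/2}
\]
uniformly for complex $|x|\le1$. So each moment of $\Psi^{-1/2}\Re P$ tends to the corresponding Gaussian moment.
\end{proof}

The coefficients of $\z(s+w)M(s)$, regarded as a Dirichlet series in $s$, are
\[
c_n(w)=\sum_{dm=n,\ \Omega(d)\le K}b_d\,m^{-w}.
\]

\begin{lem}\label{coeff}
If $\Re w\ge0$ and $|w|\ge1/L$, then
\[
\sum_{n\le T}\frac{|c_n(w)|^2}n\ll\Psi^3(L|w|)^4 .
\]
\end{lem}

\begin{proof}
Let $\tilde c_n$ be the sum defining $c_n(w)$ with the condition on $\Omega(d)$ removed. Then
\[
|c_n(w)-\tilde c_n|\le\sum_{d\mid n}|b_d|\,2^{\Omega(d)-K}\le2^{-K}e^{2\omega(n)},
\]
and since $L=e^{2\Psi}$,
\[
\sum_{n\le T}\frac{|c_n(w)-\tilde c_n|^2}n\le4^{-K}\prod_{p\le T}\Big(1+\frac{e^4}{p-1}\Big)\ll4^{-K}L^{55}\ll1 .
\]
The function $\tilde c_n$ is multiplicative and $|\tilde c_{p^j}|\le e$. Also $\tilde c_p=p^{-w}-1$ for $p\le X$, and $|\tilde c_p|\le1$ for $p>X$. Bounding the sum by an Euler product and using \eqref{mertens}, we get
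\[
\sum_{n\le T}\frac{|\tilde c_n|^2}n\ll\Psi^3\exp\Big(\sum_{p\le X}\frac{|p^{-w}-1|^2}p\Big).
\]
Put $y=\max(2,e^{1/|w|})\le T$. The sum in the exponent is at most
\[
\sum_{p<y}\frac{|w|^2\log^2p}p+\sum_{y\le p\le T}\frac4p\le4\log(L|w|)+O(1).\qedhere
\]
\end{proof}

We come to the one estimate for $\z(s)$ on which everything rests. Let
\[
\z^*(t)=\max_{|z|\le h}|\z(\tfrac12+it+z)|,
\]
where $z$ is complex.

\begin{lem}\label{moment}
We have $\E\,|\z^*(t)M(\frac12+it)|^2\ll\Psi^3$.
\end{lem}

\begin{proof}
We follow the usual derivation of the approximate functional equation \cite[\S5.2]{IK}, but with a kernel that begins to decay at $|w|\asymp1/L$, namely
\[
\kappa(w)=\frac{e^{w^2}}w\Big(\frac{\sinh(Lw/18)}{Lw/18}\Big)^3 .
\]
This function is odd and real on the real axis. Its only pole is at $0$, and is simple with residue $1$. Let $H(s)=s(s-1)\pi^{-s/2}\Gamma(s/2)$ and $\xi=H\z$. For $s=\frac12+it$ with $T\le t\le2T$, and for $|z|\le h$, put
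\[
I(z)=\frac1{2\pi i}\int_{(2)}\xi(s+w)\kappa(w-z)\,dw .
\]
Move the contour to $\Re w=-2$ and replace $w$ by $-\bar w$ there. The functional equation gives $\xi(s-\bar w)=\overline{\xi(s+w)}$, and so
\[
\xi(s+z)=I(z)+\overline{I(-\bar z)} .
\]
Since $|H(s+z)|\asymp|H(s)|$ by Stirling's formula, it follows that
\begin{equation}\label{max}
\z^*(t)\ll\max_{|z|\le h}|I(z)/H(s)| .
\end{equation}

Expanding $\z(s+w)M(s)$ on the line $\Re w=2$, we have
\begin{equation}\label{expand}
\frac{I(z)M(s)}{H(s)}=\frac1{2\pi i}\int_{(2)}\sum_{n\ge1}\frac{c_n(w)}{n^s}\,R(w)\,dw,\qquad R(w)=\frac{H(s+w)}{H(s)}\kappa(w-z).
\end{equation}
Let $w=u+iv$ with $2h\le u\le2$. Stirling's formula gives $H(s+w)/H(s)\ll T^{u/2}e^{|v|}$. As $|w-z|\ge|w|/2$, we also have $\kappa(w-z)\ll T^{u/6}e^{-v^2/2}L^{-3}|w|^{-4}$. Hence
\[
R(w)\ll T^{2u/3}L^{-3}|w|^{-4}.
\]
The terms of \eqref{expand} with $n>T$ therefore contribute
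\[
\ll T^{4/3}\sum_{d\le X^K}d^{-1/2}\sum_{m>T/d}m^{-5/2}\ll T^{-1/6}X^{2K}\ll1 .
\]
For the other terms we move the contour to $u=2h$. No pole is crossed, and $T^u\ll1$ on the new line. The resulting bound is independent of $z$, so \eqref{max} gives
\[
\z^*(t)|M(\tfrac12+it)|\ll1+\int_{(2h)}\Big|\sum_{n\le T}\frac{c_n(w)}{n^{1/2+it}}\Big|\frac{|dw|}{L^3|w|^4}.
\]
By Minkowski's inequality, \eqref{mvt} and Lemma \ref{coeff}, the root mean square of the right-hand side is
\[
\ll1+\Psi^{3/2}\int_{(2h)}\frac{|dw|}{L|w|^2}\ll\Psi^{3/2}.\qedhere
\]
\end{proof}

\section{A Mean Approximation to $\log|\z(\frac12+it)|$}\label{sec mean}

Write
\[
\ell(t)=\log|\z(\tfrac12+it)|,\qquad r(t)=\ell(t)+\log|M(\tfrac12+it)|,\qquad\Delta(t)=\log\z^*(t)-\ell(t).
\]
These are finite outside a discrete set, and $\Delta\ge0$. Lemma \ref{moment} bounds $r+\Delta$ from above. We now show that this forces both $|r|$ and $\Delta$ to be small on average.

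\begin{prop}\label{mean}
We have $\E|r|\ll\log\Psi$ and $\E\Delta\ll\log\Psi$.
\end{prop}

\begin{proof}
Let $x^\pm=\max(\pm x,0)$. By concavity of the logarithm and Lemma \ref{moment},
\begin{equation}\label{plus}
\E\,r^+\le\E(r+\Delta)^+\le\tfrac12\log\big(1+\E\,e^{2(r+\Delta)}\big)\ll\log\Psi .
\end{equation}
Since $\Delta\le(r+\Delta)^++r^-$, it remains to bound $\E\,r^-$.

Let $f(s)=(1-1/s)\z(s)M(s)$, so that $\log|f(\frac12+it)|=r(t)$ for all real $t$. For $\sigma\ge1/2$ we have $|M(s)|\le T$ and
\[
(1-1/s)\z(s)=1-(s-1)\int_1^\infty\{x\}x^{-s-1}\,dx\ll|s| .
\]
Thus \eqref{poisson} applies to $f$, and $r^+(t)\ll\log(T+|t|)$. On the line $\sigma=2$ we have $|P|<\frac12$, so $|M-1|\le e^{1/2}-1<\frac23$. Also $|\z-1|<\frac23$ there, whence $|f|\ge\frac1{18}$. Integrating \eqref{poisson} over $T\le\tau\le2T$ now gives
\[
\int_{-\infty}^\infty r^-(t)W(t)\,dt\le\int_{-\infty}^\infty r^+(t)W(t)\,dt+T\log18,\qquad W(t)=\int_T^{2T}Q(t-\tau)\,d\tau .
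\]
On $[T,2T]$ we have $\frac13\le W\le1$. At distance $x>0$ from this interval we have $0\le W\ll\min(1/(1+x),T/x^2)$, so its complement contributes $O(L^2)$ to the right-hand side. Therefore $\frac13\E\,r^-\le\E\,r^++O(1)$, and \eqref{plus} completes the proof.
\end{proof}

\begin{cor}\label{selberg}
Both $\Psi^{-1/2}\ell(t)$ and $\Psi^{-1/2}\log\z^*(t)$ are asymptotically normal.
\end{cor}

\begin{proof}
They differ from the function in Lemma \ref{normal} by $\Psi^{-1/2}r$ and $\Psi^{-1/2}(r+\Delta)$ respectively. By Proposition \ref{mean} these tend to $0$ in mean, and so in probability.
\end{proof}

The first assertion is Selberg's central limit theorem. The second is all that Theorem \ref{upper} requires.

\section{Controlling the Error at the Shifted Gram Points}

By \eqref{theta}, we have $L-O(1)\le2\theta'(t)<L$ on $[T,2T]$. So consecutive shifted Gram points in this interval satisfy
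\begin{equation}\label{gap}
h<g_{j+1}-g_j\le h\,(1+O(1/L)).
\end{equation}
Let $\G$ be the set of shifted Gram points in $(T+h,2T-h]$; it omits at most two of those in $(T,2T]$. The intervals
\[
J_g=(g-h,g]\qquad(g\in\G)
\]
are disjoint subsets of $[T,2T]$, and their union has probability $1-O(1/L)$. Each has probability $h/T=2\pi/(T\log T)$, which is the normalizing factor in the two theorems.

For $0<\delta<1/2$, let $\B_\delta$ be the set of $g\in\G$ such that $|g-\g|<\delta h$ for some ordinate $\g$. Hypothesis S is used only to show that this set is small. The following is a variant of \cite[Lemma 5.1]{Les}.

\begin{lem}\label{spacing}
If Hypothesis S holds, then
\[
\lim_{\delta\to0^+}\limsup_{T\to\infty}\frac hT\,\#\B_\delta=0 .
\]
\end{lem}

\begin{proof}
For each $g\in\B_\delta$ choose an ordinate $\g(g)$ with $|g-\g(g)|<\delta h$. These ordinates lie in $(T,2T]$, and they are distinct by \eqref{gap}.

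Fix an integer $m\ge1$. Consider first the points $g_j\in\B_\delta$ for which none of $g_{j+1},\dots,g_{j+m}$ is in $\B_\delta$. Their indices differ by more than $m$, so there are at most $\#\G/m+1$ of them. For any other $g_j\in\B_\delta$ we have $g_{j+n}\in\B_\delta$ for some $1\le n\le m$, and then for large $T$
\[
\Big|\frac{\g(g_{j+n})-\g(g_j)}h-n\Big|\le2\delta+O(m/L)<3\delta .
\]
Different points $g_j$ give different pairs of ordinates. Since $\#\G\le T/h$, we obtain
\[
\frac hT\,\#\B_\delta\le\frac1m+\frac hT+2\pi\sum_{n=1}^m\frac{D_n(3\delta;T)}{T\log T}.
\]
Let $T\to\infty$, then $\delta\to0$, and then $m\to\infty$.
\end{proof}

At the other points, $\ell(g)$ is on average a good approximation to $\ell(t)$ on $J_g$. No hypothesis is needed for this.

\begin{lem}\label{harnack}
For $0<\delta<1/2$,
\[
\frac1T\sum_{g\in\G\setminus\B_\delta}\int_{J_g}|\ell(t)-\ell(g)|\,dt\ll\frac{\log\Psi}\delta .
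\]
\end{lem}

\begin{proof}
Let $g\in\G\setminus\B_\delta$ and $g-\delta h/2<y\le g$. The disc $|s-\frac12-ig|<\delta h$ contains no zero of $\z(s)$, and all its points are within $h$ of $\frac12+iy$. Hence $\log\z^*(y)-\log|\z(s)|$ is a nonnegative harmonic function of $s$ in this disc. Comparing its values at $\frac12+ig$ and $\frac12+iy$ by Harnack's inequality, we get
\[
\log\z^*(y)-\ell(g)\le3\Delta(y).
\]
For $t\in J_g$ the definition of $\z^*$ gives $\ell(g)\le\log\z^*(t)$ and $\ell(t)\le\log\z^*(y)$. Therefore
\[
-\Delta(t)\le\ell(t)-\ell(g)\le3\Delta(y).
\]
Averaging over $y$ and integrating over $t$ yields
\[
\int_{J_g}|\ell(t)-\ell(g)|\,dt\le\Big(1+\frac6\delta\Big)\int_{J_g}\Delta(t)\,dt .
\]
Now sum over $g$ and apply Proposition \ref{mean}.
\end{proof}

\section{The Proofs of Theorems \ref{upper} and \ref{clt}}

\begin{proof}[Proof of Theorem \ref{upper}]
If $g\in\G$ and $\ell(g)\ge\alpha\sqrt\Psi$, then $\log\z^*(t)\ge\alpha\sqrt\Psi$ throughout $J_g$. Consequently
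\[
\frac hT\,\#\big\{T<g\le2T:\ \ell(g)\ge\alpha\sqrt\Psi\big\}\le\Prob\big(\log\z^*(t)\ge\alpha\sqrt\Psi\big)+\frac{2h}T ,
\]
and the theorem follows from Corollary \ref{selberg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
A point of $\G$ that is an ordinate belongs to $\B_\delta$ for every $\delta$. By Lemma \ref{spacing} there are $o(T/h)$ such points, so the two forms of the theorem are equivalent. It also follows that the intervals $J_g$ with $g\in\G$ and $g\ne\g$ have total probability $1-o(1)$. Define a step function $\tilde\ell$ by setting $\tilde\ell(t)=\ell(g)$ on each of these intervals and $\tilde\ell(t)=0$ elsewhere. The normalized count in the theorem is then
\[
\Prob\big(\alpha\le\Psi^{-1/2}\tilde\ell(t)\le\beta\big)+o(1).
\]

Fix $\e>0$ and $0<\delta<1/2$. By Lemma \ref{harnack} and Markov's inequality,
\[
\Prob\big(|\tilde\ell(t)-\ell(t)|>\e\sqrt\Psi\big)\le\frac hT\,\#\B_\delta+O\Big(\frac1L+\frac{\log\Psi}{\e\delta\sqrt\Psi}\Big).
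\]
Let $T\to\infty$ and then $\delta\to0$. By Lemma \ref{spacing}, the left-hand side, which does not depend on $\delta$, tends to $0$. Thus $\Psi^{-1/2}(\tilde\ell-\ell)\to0$ in probability, and $\Psi^{-1/2}\tilde\ell$ is asymptotically normal by Corollary \ref{selberg}.
\end{proof}

\end{document}
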